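**Exact scaling of the localization induced by the noise correlation time near a Hopf bifurcation**

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the residence times density function of planar flows and maps near a supercritical Hopf bifurcation, when the control parameter carries an Ornstein-Uhlenbeck noise of intensity $\sigma$. We prove that, if the fixed point moves with the parameter, the density approaches one explicit law, whatever the nonlinearity. Localization is optimal at a correlation time $\tau^*\propto\mu^{-1/2}$, where $\mu$ is the distance to the bifurcation. This establishes the exponent suggested by the simulations of Cabrera, Gorroñogoitia and de la Rubia, and gives its prefactor. The power law is cut off at $\mu\sim\sigma^{4/3}$, where a universal crossover leads to $\tau^*\propto\sigma^{-2/3}$. Noises with other spectral tails give other exponents.

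---

Noise can make the motion of a nonlinear system more regular. In stochastic resonance it improves the response to a periodic signal [1], and a similar enhancement occurs in unforced systems with an internal time scale [2]. The tuned quantity is usually the noise intensity. Cabrera and de la Rubia [3] found that the correlation time $\tau$ of a parametric noise can play the same role, and Cabrera, Gorroñogoitia and de la Rubia [4] traced this to a localization of the orbits around the deterministic attractor. For three models they fitted the optimal time $\tau^*$ to a power of $\Delta T$, the shift of the period from its value at the Hopf point. The exponents were $-0.59$, $-0.58$ and $-0.53$, and they suggested a universal value near $-1/2$ (see also [5]). Analytical studies have dealt with other questions. Colored parametric noise is known to shift the bifurcation [6]. Stochastic averaging gives amplitude densities for oscillators with white noise or a fixed correlation time [7], and critical fluctuations under white noise have been treated rigorously [8]. Linear response to colored noise is available for cycles and equilibria [9]. To our knowledge, neither the exponent nor its range of validity has been derived.

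In this paper, we obtain the whole residence times density function (RTDF), with an error bound, for flows and maps alike. The noise intensity may exceed the distance to the bifurcation, so that the parameter keeps crossing its critical value. From the RTDF we derive the exponent $-1/2$ with its prefactor, and a second scaling regime closer to threshold. Finally, we identify the features of the system and of the noise on which the exponent depends.

We study the systems
$$\dot x=f(x,\lambda_t)\qquad\text{or}\qquad x_{t+1}=f(x_t,\lambda_t),\qquad x\in\mathbb R^2,$$
with $f$ smooth. The parameter is shifted and oriented so that the fixed point $x^*(\lambda)$ undergoes a nondegenerate supercritical Hopf bifurcation at $\lambda=0$, with closed attractors $\Lambda(\lambda)$ for $\lambda>0$. We set $\lambda_t=\mu+\zeta_t$, where $\mu\ge0$ and $\zeta_t$ is a stationary Ornstein-Uhlenbeck (OU) process with $\langle\zeta_t\zeta_{t'}\rangle=\sigma^2e^{-|t-t'|/\tau}$.

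Let $\omega$ be the frequency at the bifurcation, and let $q\ge5$ be an integer such that $e^{ik\omega}\ne1$ for $0<k<q$. For a flow we use the time-one map, with the time unit chosen so that $\omega=1$. Then $q$ is arbitrary, and the final formulas hold in any unit. By the normal form theorem [10] there is a smooth complex coordinate $z=\Phi(x,\lambda)$, vanishing at $x^*(\lambda)$, in which the map at constant $\lambda$ is
$$z\mapsto \mathcal N(z,\lambda)+O(|z|^{q-1}),\qquad \mathcal N=z\exp\!\big[(\lambda-|z|^2)A+i\psi\big].\tag{1}$$
Here $A$ and $\psi$ are real smooth functions of $(\lambda,|z|^2)$, with $A(0,0)=\alpha>0$ and $\psi(0,0)=\omega$. We have rescaled $z$ so that the invariant circle of $\mathcal N$ is $|z|^2=\lambda$. Thus $\alpha$ is the slope of the linear growth rate. The only other constant we need is the velocity of the fixed point,
$$b=D_x\Phi\,\frac{dx^*}{d\lambda}\Big|_{\lambda=0},$$
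which we assume to be nonzero.

As in [4], each point is labeled by the attractor that passes through it: $L(x)=\lambda$ if $x\in\Lambda(\lambda)$, and $L(x^*(0))=0$. If attractors of a map overlap, any measurable choice will do. Applying (1) at the extrema of $|z|$ on an attractor gives
$$|\Phi(x,L)|^2=L+O(L^{(q-2)/2}).\tag{2}$$
The RTDF is the distribution of $L(x_t)$ over an integration time $I$. We introduce the scales
$$\ell=\mu+\sigma^{4/3},\qquad w=\sigma\ell^{1/4},$$
and the coefficients
$$a=\frac{|b|^2\sigma^2}{\alpha\tau},\qquad m=2\alpha\sigma^2\tau .$$
Let $p$ be the probability density on $L\ge0$ defined by
$$\frac{d}{dL}\big[(a+mL)p\big]=(\mu-L)p,\qquad\text{that is,}\qquad p\propto(a+mL)^{\mu/m+a/m^2-1}e^{-L/m}.\tag{3}$$
Our main result is the following.

**Theorem.** *Fix $C_0$ and $N$. Suppose that*
$$C_0^{-1}\le\tau\sqrt\ell\le C_0,\qquad \mu^{(q-3)/2}\le C_0\sigma,\qquad |L(x_0)-\mu|\le C_0w,\qquad 1\le I\le\ell^{-N}.\tag{4}$$
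*For small $\ell$ there is an event $\mathcal A$, of probability $1-O(\ell^N)$, on which the orbit stays in the region covered by the attractors up to time $I$, with the following property. If $\varphi$ is a $C^2$ function and $\varphi,\varphi',\varphi''$ grow at most polynomially, then*
$$\mathbb E\,\mathbf 1_{\mathcal A}\left|\frac1I\int_0^I\!\varphi\Big(\frac{L(x_t)-\mu}{w}\Big)dt-\int_0^\infty\!\varphi\Big(\frac{L-\mu}{w}\Big)p(L)\,dL\right|\le C|\ln\ell|^C\Big[\ell^{1/4}+(\ell I)^{-1/2}\Big].\tag{5}$$
*The constant $C$ is uniform under (4). For maps the time integral is a sum.*

Shifted Gamma laws such as (3) are familiar from averaging with additive and multiplicative noises [7]. Here a single noise produces both effects, with opposite dependence on $\tau$. It modulates the growth rate through its power at zero frequency, giving $m\propto\tau$. It also shakes the center of the cycle through its power at $\omega$, giving $a\propto1/\tau$. A bound on $I$ is needed because a Gaussian noise eventually drives the system out of the region where any local description applies.

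The proof combines perturbed test functions [11] with Stein's equation [12]. Put
$$\epsilon=\ell^{1/4},\qquad R=\ln^2(1/\ell),\qquad v=2\sigma^2/\tau .$$
Then $\tau\asymp\epsilon^{-2}$, $\sigma=w/\epsilon$, $v\asymp w^2$ and $w\le\epsilon^4$, where $\asymp$ means equality up to bounded factors. Until the end of the proof, $O(\cdot)$ may hide a fixed power of $R$, while $c$ and $C$ are true positive constants. We write $\mathbb E_n$ for the expectation given the past at time $n$, and $\Delta$ for an increment over one step.

We begin by reducing the dynamics to one recursion. For $0\le t\le1$,
$$\delta_t\equiv\zeta_{n+t}-\zeta_n=(e^{-t/\tau}-1)\zeta_n+\xi_t,\qquad \xi_t=\sqrt v\int_0^te^{-(t-s)/\tau}dW_{n+s},$$
where $W$ is a Wiener process. The paths $\xi$ belonging to different steps are independent and symmetric. We replace a path by zero if its supremum norm exceeds $wR$, which preserves both properties. Outside an event of probability $CIe^{-cR^2}$, this changes nothing up to time $I$, and also $|\zeta_n|\le\sigma R$ throughout. Define
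$$z_n=\Phi(x_n,\lambda_n),\qquad y_n=z_n+\beta\zeta_n/\tau,\qquad Z_n=y_ne^{\alpha\tau\zeta_n},$$
$$J_n=|Z_n|^2,\qquad X_n=(J_n-\mu)/w,$$
with $\beta=b/(e^{i\omega}-1)$ for a map and $\beta=b/(i\omega)$ for a flow.

We stop the process at the first time $S$ at which $|X_n|>R$ or $|\zeta_n|>\sigma R$. Before $S$,
$$z_n=O(\epsilon^2),\qquad \zeta_n/\tau=O(w\epsilon),\qquad \tau\zeta_n=O(\epsilon),\qquad \delta=O(w).$$
Hence $|z_n|^2$, $|y_n|^2$ and $J_n$ differ by $O(w\epsilon)$. From (2) and (4),
$$L(x_n)-|z_n|^2=O(\epsilon^2|L(x_n)-\lambda_n|)+O(w\epsilon).$$
Since $|z_n|^2-\lambda_n=O(\sigma)$, it follows that
$$L(x_n)=J_n+O(w\epsilon).\tag{6}$$
The same estimate shows that $|X_0|\le C$ when $|\zeta_0|\le\sigma R$. For a flow, (6) also holds with $L(x_{n+t})$ on the left, because $|z|^2$ changes by $O(\epsilon^4\sigma+\epsilon^2w)$ within a step.

Call a term $r$ *negligible* if $r=O(w\epsilon)$ and $\mathbb E_nr=O(w\epsilon^3)$. The remainder in (1) is $O(w\epsilon^3)$ by (4), and so is negligible. The state $z_{n+1}$ depends smoothly on $x_n$, $\lambda_n$ and the continuous path $\delta$. Therefore
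$$z_{n+1}=\mathcal N(z_n,\lambda_n)+\mathcal B\delta+O(w\epsilon^3),$$
where the linear functional $\mathcal B$ depends smoothly on $(x_n,\lambda_n)$. At the bifurcation point it only accounts for the displacement of the fixed point:
$$\mathcal B_0\delta=-b\,\delta_1\quad\text{(map)},\qquad \mathcal B_0\delta=-b\int_0^1e^{i\omega(1-t)}d\delta_t\quad\text{(flow)}.$$
The term $(\mathcal B-\mathcal B_0)\delta$ is negligible, since $\mathcal B-\mathcal B_0=O(\epsilon^2)$ and $\mathbb E_n\delta=O(w\epsilon)$. In both cases
$$\mathcal B_0\delta=\eta+(e^{i\omega}-1)\beta\zeta_n/\tau+O(w\epsilon^3),\qquad \eta\equiv\mathcal B_0\xi,$$
and
$$\mathbb E\eta=\mathbb E\xi_1=0,\qquad \mathbb E|\eta|^2=|b|^2v\,[1+O(\epsilon^2)],\qquad \mathbb E\xi_1^2=v\,[1+O(\epsilon^2)].$$

The shift from $z$ to $y$ cancels the term in $\zeta_n/\tau$. Indeed, the derivative of $\mathcal N$ is $e^{i\omega}+O(\epsilon^3)$ and $\beta\delta_1/\tau$ is negligible, so
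$$y_{n+1}=y_n\exp[\alpha(\mu+\zeta_n-J_n)+i\psi_n]+\eta+r .$$
Here $r$ is negligible, and $\psi_n=\omega+O(\epsilon^3)$ is known at time $n$. Next,
$$\alpha\tau\zeta_{n+1}=\alpha\tau\zeta_n-\alpha\zeta_n+\alpha\tau\xi_1+O(w\epsilon),$$
with an error that is also known at time $n$. The passage from $y$ to $Z$ therefore cancels $\alpha\zeta_n$ in the exponent. Since $O(\epsilon)\eta$ is negligible when its coefficient is known at time $n$, we obtain
$$Z_{n+1}=\Big[Z_ne^{\alpha(\mu-J_n)+i\psi_n}+\eta+r\Big]e^{\alpha\tau\xi_1},\tag{7}$$
with a new negligible $r$.

We now take the squared modulus of (7), using $\tau\xi_1=O(w/\epsilon^2)$ and $w\le\epsilon^4$. This gives
$$\Delta J=2\alpha\tau J\xi_1+2\,\mathrm{Re}\big(\bar Ze^{-i\psi_n}\eta\big)+O(w\epsilon^3),$$
so that $\Delta X=O(\epsilon^2)$. Keeping the terms quadratic in $(\eta,\xi_1)$, and noting that $|b|^2v=2\alpha a$ and $\alpha\tau^2v=m$, we find
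$$\begin{aligned}\mathbb E_n\Delta J&=2\alpha\,[J(\mu-J)+a+mJ]+\mathrm{Re}(d_1Z)+O(w\epsilon^5),\\ \tfrac12\mathbb E_n(\Delta J)^2&=2\alpha J(a+mJ)+\mathrm{Re}(d_1JZ+d_2Z^2)+O(w^2\epsilon^5).\end{aligned}\tag{8}$$
The constants are $d_1=4\alpha\tau e^{i\omega}\mathbb E(\bar\eta\xi_1)=O(w^2/\epsilon^2)$ and $d_2=e^{2i\omega}\mathbb E\bar\eta^2=O(w^2)$.

The terms in $d_1$ and $d_2$ oscillate and can be removed. Regard $J=\mu+wX$ as a function of $X$, and put $K=\mu/w$. Up to time $S$, $X$ stays in the interval $\mathcal I=\{X\ge-K,\ |X|\le R+1\}$. Let $F$ be a function whose first three derivatives are $O(\mathcal E)$ on $\mathcal I$, where the weight $\mathcal E(X)$ is either $1$ or $\cosh\theta X$ with $\theta$ fixed. Define
$$H_1=d_1\Big(\frac{F'}{w}+\frac{JF''}{w^2}\Big),\qquad H_2=\frac{d_2F''}{w^2},\qquad \tilde F_n=F(X_n)+\mathrm{Re}\sum_{k=1}^2\frac{H_k(X_n)Z_n^k}{1-e^{ik\omega}} .$$
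The added sum is $O(\epsilon^4\mathcal E)$. By (7), $Z_{n+1}=e^{i\omega}Z_n+O(\epsilon^4)$, so the increment of this sum is $-\mathrm{Re}\sum_kH_kZ^k+O(\epsilon^6\mathcal E)$. Taylor's formula and (8) then give
$$\mathbb E_n\Delta\tilde F=2\alpha\ell\,\big[Dg'-Xg+O(\epsilon\mathcal E)\big],\qquad \Delta\tilde F=O(\epsilon^2\mathcal E),\tag{9}$$
where
$$g=JF'/\ell,\qquad D=(a+mJ)/w^2 .$$
By (4), $c\le D\le C(1+|X|)$ and $0\le D'\le C$ for $X\ge-K$. Moreover $\ell\le w(K+1)$, which leaves two cases:
$$K\ge2R+2\ \text{ and }\ J\ge\ell/4\text{ on }\mathcal I,\qquad\text{or}\qquad K<2R+2\ \text{ and }\ \ell/w\le2R+3.\tag{10}$$

We apply (9) twice, first to show that the orbit does not escape. Take $F(0)=0$ and $F'=\ell\sinh(\theta X)/(J+w)$. By (10), this function is admissible with $\mathcal E=\cosh\theta X$. On $\mathcal I$ it satisfies $F\ge c(\cosh\theta X-1)/R$. With $\chi=J/(J+w)$ we have $g=\chi\sinh\theta X$, and
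$$Dg'-Xg=\chi\,(\theta D\cosh\theta X-X\sinh\theta X)+(1-\chi)^2D\sinh\theta X .$$
Fix $\theta>0$ so small that the first bracket is below $-\frac14|X|\cosh\theta X$ for large $|X|$. For large positive $X$ we have $\chi\ge1/2$ and $(1-\chi)^2\le X^{-2}$, so the first term dominates. For large negative $X$ both terms are negative, and either $\chi\ge1/2$ or $(1-\chi)^2\ge1/4$. Thus
$$Dg'-Xg\le C-c\cosh\theta X .$$
For small $\ell$ this absorbs the error in (9), and $\mathbb E_n\Delta\tilde F\le C\ell$. Also $\tilde F\ge c\cosh(\theta X)/R-C$. Summing up to $\min(S,I)$, we see that $|X|$ exceeds $R$ by that time with probability $O((1+\ell I)e^{-\theta R})$. This is smaller than any power of $\ell$. We take for $\mathcal A$ the event that $S>I$ and that no path $\xi$ was replaced.

The second application identifies the density. Let $\rho(X)=w\,p(\mu+wX)$, so that $(D\rho)'=-X\rho$. Integrating this equation and using the bounds on $D$ and the normalization of $\rho$, we get
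$$D\rho\le Ce^{-c|X|},\qquad D\rho\ge c\quad\text{for }|X|\le1,\tag{11}$$
on $X\ge-K$. We may therefore cut $\varphi$ off smoothly beyond $|X|=R+2$. This changes $\bar\varphi=\int\varphi\rho$ by less than any power of $\ell$, and makes $\varphi,\varphi',\varphi''=O(1)$. The function
$$g(X)=\frac1{D\rho}\int_{-K}^X(\varphi-\bar\varphi)\rho=-\frac1{D\rho}\int_X^\infty(\varphi-\bar\varphi)\rho$$
solves $Dg'-Xg=\varphi-\bar\varphi$, with $g(-K)=0$.

For $X\ge1$ we have $\int_X^\infty\rho\le\int_X^\infty X'\rho(X')\,dX'=D\rho$. Likewise $\int_{-K}^X\rho\le D\rho$ for $X\le-1$. Together with (11), this shows that $g=O(1)$. The differential equation then gives $g',g'',g'''=O(1)$ for $|X|\le2R+2$.

Now put $F(0)=0$ and $F'=\ell g/J$. In the first case of (10), $F$ is admissible with $\mathcal E=1$. In the second case this follows from
$$F'(X)=\frac\ell w\int_0^1g'\big(-K+s(X+K)\big)\,ds .$$
We sum (9) up to $\min(S,I)$ and divide by $2\alpha\ell I$. The boundary terms contribute $O(1/\ell I)$, and the errors contribute $O(\epsilon)$. The martingale part of $\tilde F$ has increments $O(\epsilon^2)$, so it contributes $O((\ell I)^{-1/2})$ in mean square. With (6), this gives (5) for $\ell I\ge1$. For $\ell I<1$ the bound is trivial, and the proof is complete.

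We turn to the optimal correlation time. From now on $\ell\to0$ under (4), with $I\ge\ell^{-1-\delta}$ for some fixed $\delta>0$, and statistics are averaged over the realizations in $\mathcal A$. The convergence in (5) is uniform in $\tau$ on the window (4), over which all optima are taken. We choose $C_0$ large.

Suppose first that $\mu\gg\sigma^{4/3}$. Then $K\to\infty$ and $D'\to0$, so $p$ becomes a Gaussian centered at $\mu$, with variance
$$a+m\mu=2\sqrt2\,|b|\,\sigma^2\sqrt\mu\,\cosh\ln\frac\tau{\tau_0},\qquad \tau_0=\frac{|b|}{\alpha\sqrt{2\mu}} .\tag{12}$$
By (5), a histogram whose bins shrink slowly enough compared with $w$ converges to this Gaussian. Its height $h$ and its width $W$ at $h/\sqrt e$, which are the quantities measured in [4], thus satisfy
$$\frac hW\simeq\Big[8\sqrt\pi\,|b|\,\sigma^2\sqrt\mu\,\cosh\ln\frac\tau{\tau_0}\Big]^{-1}.$$
*For $\mu\gg\sigma^{4/3}$, the maximum of $h$, the minimum of $W$ and the maximum of $h/W$ all occur at $\tau^*=\tau_0[1+o(1)]$.* If the period has a nonzero slope $T'$ at the bifurcation, then $\Delta T\simeq|T'|\mu$, and
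$$\tau^*\simeq\frac{|b|}{\alpha}\sqrt{\frac{|T'|}{2}}\;(\Delta T)^{-1/2}.\tag{13}$$
The peak of (3) lies at $L=\mu-m$ when $\mu>m$, and at $L=0$ otherwise. The bifurcation is thus postponed by $m=2\alpha\sigma^2\tau$. In this regime $m\ll\mu$, so measuring $\Delta T$ from the postponed threshold, as is done in [4], does not alter (13).

Closer to threshold the RTDF is no longer Gaussian, and its peak may sit at the fixed point. We then measure localization by the mean square deviation from the nominal attractor, $M=\langle(L-\mu)^2\rangle$. Integrating (3) against $1$ and $L-\mu$ gives
$$M=a+m\mu+(m-\mu)\,a\,p(0).\tag{14}$$
By (11), the last term is $o(w^2)$ when $\mu\gg\sigma^{4/3}$, so $M$ selects the same optimum $\tau_0$ there. To evaluate it in general, we substitute $L=a(e^{ms}-1)/m$ in the normalization of $p$, and define
$$\mu_c=(2|b|^2\sigma^4)^{1/3},\qquad \nu=\mu/\mu_c,\qquad k=2\alpha\sigma^2\tau/\mu_c .$$
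The result is $M=\mu_c^2\,\mathcal M(k,\nu)$, where
$$\mathcal M=\frac1k+k\nu+\frac{k-\nu}{\Xi},\qquad \Xi=\int_0^\infty\exp\Big[\nu s-\frac{e^{ks}-1-ks}{k^3}\Big]ds .\tag{15}$$
No trace of the model remains in $\mathcal M$.

The minimizers of $\mathcal M$ lie inside the window (4). To see this, we first show that $M\ge c(a+m\mu)$ for all parameter values. For $m\ge\mu$ this follows from (14). For $m<\mu$, put $w_0^2=a+m\mu$, so that $m\le w_0$. On $|L-\mu|\le w_0/2$, Eq. (3) shows that $p$ varies by a bounded factor. Hence $p\le C/w_0$ there, and $M\ge cw_0^2$.

Thus $\mathcal M\ge c(1/k+k\nu)$. For $\nu\ge1$, Eq. (15) gives $\mathcal M(\nu^{-1/2},\nu)\le2\sqrt\nu$, which forces every minimizer to satisfy $k\asymp\nu^{-1/2}$. For $\nu\le1$, we have $\Xi\le\int_0^\infty e^{s-s^3/6}ds$. Then $\mathcal M$ diverges uniformly as $k\to0$ or $k\to\infty$, while $\mathcal M(1,\nu)$ is bounded, so minimizers satisfy $k\asymp1$. In both cases $\tau\asymp\ell^{-1/2}$.

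At $\nu=0$ the minimizer is unique. With $s=e^u$,
$$\Xi=\int_{-\infty}^\infty\exp\Big[u-\sum_{j\ge2}\frac{e^{(j-3)\ln k+ju}}{j!}\Big]du ,$$
and the integrand is log-concave in $(\ln k,u)$. Marginals of log-concave functions are log-concave [13], so $k/\Xi$ is convex in $\ln k$. Therefore $\mathcal M(k,0)$ is strictly convex in $\ln k$, with a single minimum at a pure number $k_0$. Combining these facts with (5), we reach the following conclusion.

*The mean square deviation has an interior optimum $\tau^*\asymp(\mu+\sigma^{4/3})^{-1/2}$ all the way to the bifurcation. If $\mu/\mu_c\to\nu<\infty$, every limit point of $2\alpha\sigma^2\tau^*/\mu_c$ minimizes $\mathcal M(\cdot,\nu)$. In particular, for $\mu\ll\sigma^{4/3}$ the power law (13) is replaced by*
$$\tau^*\simeq\frac{k_0(2|b|^2)^{1/3}}{2\alpha}\,\sigma^{-2/3},\qquad M(\tau^*)\propto\sigma^{8/3}.\tag{16}$$

The prefactor in (12) is easily evaluated. Choose a coordinate $u$ measured from the fixed point. Let $A_\mu$ be its amplitude on the attractor, and $A_1$ its amplitude on the orbit of the linearized system that starts at the vector $dx^*/d\lambda$. To leading order $|b|/\sqrt\mu=A_1/A_\mu$, so
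$$\tau_0=\frac{A_1}{\sqrt2\,\alpha A_\mu}.$$
We apply this to the three models of [4], in their original parameter $\lambda$, with $\mu=|\lambda-\lambda_H|$.

The delayed regulation model $x_{t+1}=\lambda x_t(1-x_{t-1})$ has $\lambda_H=2$, $\omega=\pi/3$, $q=6$ and $\alpha=1/2$. The deviation $u=x-x^*$ obeys
$$u_{t+1}-u_t+u_{t-1}=-\mu u_{t-1}-\lambda u_tu_{t-1}.$$
Harmonic balance gives $A_\mu^2\simeq\mu$, and $A_1=1/\sqrt{12}$.

The two flows reduce to
$$\ddot u+\omega^2u=2\alpha\mu\dot u+c_1u^2+c_2u\dot u+c_3\dot u^2+c_4u^2\dot u+c_5\dot u^3+\dots,$$
where the omitted terms do not affect the leading amplitude,
$$A_\mu^2\simeq-\frac{8\alpha\mu}{c_2(c_1/\omega^2+c_3)+c_4+3\omega^2c_5}.$$
For the Odell model, $\dot x=x[x(1-x)-y]$, $\dot y=y(x-\lambda)$, we take $u=\ln(y/y^*)$. Then $\lambda_H=\alpha=1/2$, $\omega^2=1/8$, $A_1=\sqrt8$, and
$$(c_1,\dots,c_5)=-\big(\tfrac1{16},\tfrac14,\tfrac12,\tfrac18,1\big).$$
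For the Sel'kov model, $\dot x=-x+\lambda y+x^2y$, $\dot y=\gamma-\lambda y-x^2y$, we take $u=x+y-x^*-y^*$ and write $\gamma^2=s(1+s)/2$ with $0<s<1$. Then $\lambda_H=s(1-s)/2$, $\omega^2=s$, $\alpha=1+1/(2s)$, $A_1=\gamma/s^2$, and
$$(c_1,\dots,c_5)=(0,\,2\gamma,\,2\gamma-\gamma/s,\,0,\,-1).$$
In the same order, the three results are
$$\tau_0=\frac1{\sqrt{6\mu}},\qquad \tau_0=\frac1{\sqrt\mu},\qquad \tau_0=\sqrt{\frac{(1+s)(1+4\lambda_H)}{4(1+2s)^3\mu}} .$$
To first order in $\mu$, the frequencies are $\pi/3-\mu/\sqrt3$, $(1/8-13\mu/12)^{1/2}$ and, for $s=1/2$, $(1/2-\mu)^{1/2}$. Hence $T'\neq0$ and (13) applies. These results are asymptotic, and we do not claim to reproduce exponents fitted over a finite range of $\mu$.

It remains to ask what the exponent depends on, and what happens outside the window (4). For flows both questions can be answered in linear response [9], taking $\sigma\to0$ first and long times afterwards. Let $\zeta_t/\sigma$ be any centered stationary noise with continuous paths and spectrum $\tau\mathcal S(\tau\varpi)$ at frequency $\varpi$. We assume that $\mathcal S$ is positive and continuous, with $\mathcal S(\varpi)\simeq\mathcal S_\infty|\varpi|^{-2r}$ at infinity and $r>1/2$. The OU process has $r=1$.

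The cycles of a flow are nested, so $L$ is smooth near $\Lambda(\mu)$ and $\nabla L\cdot f(x,L(x))=0$. It follows that $\dot L=\nabla L\cdot[f(x,\lambda_t)-f(x,L)]$. To first order, $L-\mu=\sigma Y$ with
$$\dot Y=G(t)\,(\zeta_t/\sigma-Y),$$
where $G=\nabla L\cdot\partial_\lambda f$ is evaluated on the cycle. The mean of $G$ is minus the Floquet exponent, $\kappa\simeq2\alpha\mu$. If $\Omega$ is the frequency of the cycle, the normal form gives
$$G=2\sqrt\mu\,\mathrm{Re}(-i\omega b\,e^{-i\Omega t})+O(\mu).$$

Write $G=\kappa+\dot P$, with $P=O(\sqrt\mu)$ periodic, and expand $Ge^P=\sum_ng_ne^{in\Omega t}$. Then
$$g_0\simeq\kappa,\qquad |g_{\pm1}|^2\simeq\omega^2|b|^2\mu,\qquad \sum_{|n|\ge2}|g_n|^2=O(\mu^2).$$
The variable $e^PY$ relaxes at the constant rate $\kappa$ under the forcing $Ge^P\zeta_t/\sigma$. Cross terms between harmonics vanish on averaging over time. Hence the mean $V$ of $Y^2$ satisfies, uniformly in $\tau$,
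$$V=[1+O(\sqrt\mu)]\sum_n|g_n|^2V_n,\qquad V_n=\int\frac{\tau\mathcal S(\tau\varpi)}{\kappa^2+(\varpi-n\Omega)^2}\,\frac{d\varpi}{2\pi}.\tag{17}$$

For $1\ll\tau\ll1/\mu$ we have $V_0\simeq\tau\mathcal S(0)/2\kappa$. For $n\ne0$ we split the integral at $|\varpi-n\Omega|=\Omega/2$. The outer part is bounded. The inner part is $O(\tau^{1-2r}/\kappa)$ uniformly in $n$, and for $n=\pm1$ it is asymptotic to $\mathcal S_\infty\omega^{-2r}\tau^{1-2r}/2\kappa$. Therefore
$$V\simeq\alpha\mu\,\mathcal S(0)\,\tau+\frac{|b|^2\mathcal S_\infty\,\omega^{2-2r}}{2\alpha}\,\tau^{1-2r},$$
which tends to zero in this range. Outside it, $V$ stays away from zero. The terms $n=\pm1$ of (17) ensure this for bounded $\tau\ge1/\omega$, and the term $n=0$ does so when $\kappa\tau$ is bounded below. *For a flow with weak noise, the optimum over all $\tau\ge1/\omega$ is*
$$\tau^*\simeq\left[\frac{(2r-1)\,|b|^2\,\mathcal S_\infty\,\omega^{2-2r}}{2\alpha^2\,\mathcal S(0)\,\mu}\right]^{1/(2r)}.\tag{18}$$

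For the OU process this is again $\tau_0$. The restriction on $\tau$ is necessary, because (17) vanishes as $\tau\to0$ at fixed variance. The hypothesis $b\ne0$ is also necessary. If $b=0$, then $G=O(\mu)$, so $V=O(\mu)$ at $\tau=1/\omega$, whereas always $V\ge c\min(\mu\tau,1)$. In that case no optimum can diverge as $\mu\to0$.

Summarizing, we have proved that localization mediated by the correlation time is a generic property of planar Hopf bifurcations with parametric OU noise, and that the RTDF is asymptotically given by (3). The exponent $-1/2$ proposed in [4] is exact for $\sigma^{4/3}\ll\mu\ll1$, with the prefactor (13). It does not depend on the nonlinearity, but it requires a moving fixed point and a spectral tail of Lorentzian type. At threshold it gives way, through the universal function (15), to the law $\tau^*\propto\sigma^{-2/3}$. We have not treated the spectral quality factor of [3,5], which also involves phase diffusion, nor the uniqueness of the minimizer of (15) at intermediate $\nu$.

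---

[1] R. Benzi, A. Sutera and A. Vulpiani, J. Phys. A **14**, L453 (1981); L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[2] Hu Gang, T. Ditzinger, C. Z. Ning and H. Haken, Phys. Rev. Lett. **71**, 807 (1993); A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. **78**, 775 (1997).

[3] J. L. Cabrera and F. J. de la Rubia, Europhys. Lett. **39**, 123 (1997).

[4] J. L. Cabrera, J. Gorroñogoitia and F. J. de la Rubia, Phys. Rev. Lett. **82**, 2816 (1999); arXiv:chao-dyn/9903015.

[5] J. L. Cabrera, J. Gorroñogoitia and F. J. de la Rubia, Phys. Rev. E **66**, 022101 (2002).

[6] R. Lefever and J. W. Turner, Phys. Rev. Lett. **56**, 1631 (1986); L. Fronzoni, R. Mannella, P. V. E. McClintock and F. Moss, Phys. Rev. A **36**, 834 (1987); V. Altares and G. Nicolis, Phys. Rev. A **37**, 3630 (1988).

[7] K. A. Wiesenfeld and E. Knobloch, Phys. Rev. A **26**, 2946 (1982); P. H. Baxendale, Stochastic Process. Appl. **113**, 235 (2004); Y. Xu, R. Gu, H. Zhang, W. Xu and J. Duan, Phys. Rev. E **83**, 056215 (2011).

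[8] M. Aleandri and P. Dai Pra, arXiv:2409.01270.

[9] D. S. Goldobin, J. Teramae, H. Nakao and G. B. Ermentrout, Phys. Rev. Lett. **105**, 154101 (2010); I. A. Bashkirtseva, Vestn. Udmurt. Univ. Mat. Mekh. Komp. Nauki **28**, 133 (2018).

[10] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer, New York, 2004).

[11] H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes* (MIT Press, Cambridge, MA, 1984).

[12] C. Stein, *Approximate Computation of Expectations* (IMS, Hayward, 1986).

[13] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
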